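\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gtd}{gtd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PGL}{PGL}

\title[Bases of primitive groups of finite Morley rank]{Bases of primitive permutation groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a definably primitive permutation group of finite Morley rank on a set of Morley rank $n\geqslant 1$. We prove that any $5n+7$ independent generic points form a base for $G$. This establishes the linear bound on base sizes conjectured by Borovik and Deloro, with no assumption on the simple sections of $G$. The additional assertion of their conjecture, that bases of minimal size are generic, is false.
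\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the number of points needed to determine an element of a primitive permutation group of finite Morley rank. Morley rank is a dimension on definable sets which, over an algebraically closed field, is the dimension of the Zariski closure. The books \cite{BN, ABC} contain the general theory of groups carrying such a dimension.

Permutation groups are the form in which these groups appear in model theory. A binding group, the model-theoretic counterpart of a Galois group, comes with an action, and it is made definable by recording where its elements send a suitable finite tuple. Such a tuple is a \emph{base}: a tuple of points whose pointwise stabiliser is trivial. The least length of a base for $G$ is the \emph{base size} $b(G)$.

For a transitive group $G$ on a set $X$, the base size cannot be bounded in terms of $\rk(X)$. Indeed, solvable algebraic groups of arbitrarily large dimension act faithfully and transitively on surfaces \cite[Section 1.2]{BD}. One therefore restricts attention to \emph{definably primitive} groups, that is, to transitive groups which preserve no non-trivial definable equivalence relation.

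Finite group theory suggests what to expect. Using the Classification of Finite Simple Groups, Liebeck \cite{Liebeck} showed that a primitive group of degree $d$ has a base of size less than $9\log_2 d$, apart from a family of groups built from alternating groups. Since rank behaves like the logarithm of cardinality, Borovik and Deloro were led to the following statement \cite[Conjecture 1]{BD}.

\begin{conjecture}[The Borovik--Deloro conjecture]\label{conj:BD}
There is a constant $c$ such that $b(G)<c\cdot\rk(X)$ for every connected definably primitive permutation group $G$ of finite Morley rank on an infinite set $X$. Moreover, the bases of minimal size form a generic subset of $X^{b(G)}$.
\end{conjecture}

Let us recall the earlier work. Base sizes of simple algebraic groups were studied in detail by Burness, Guralnick and Saxl \cite{BGS}. Freitag, Jimenez and Moosa \cite{FJM} obtained the linear bound for groups of finite rank definable in differentially closed fields of characteristic $0$, by reducing to algebraic groups. For arbitrary groups of finite Morley rank, the closest result is the theorem of Borovik and Cherlin \cite{BC} that the rank of a definably primitive group is bounded by a function of $\rk(X)$.

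The work in \cite{BC} also isolates the main obstacle. A group is \emph{generically $k$-transitive} on $X$ if it has an orbit of rank $k\cdot\rk(X)$ on $X^k$. We write $\gtd(G,X)$ for the largest such $k$; clearly $b(G)\geqslant \gtd(G,X)$. The sharp bound on $\gtd(G,X)$ was found by Hrushovski \cite{Hrushovski} for $\rk(X)=1$, by Alt\i nel and Wiscons \cite{AW} for $\rk(X)=2$, and by Berkman and Borovik \cite{BB} for actions by automorphisms on solvable groups. In general one cannot proceed by inspecting a list of simple groups, since the Cherlin--Zilber conjecture, which predicts that the infinite ones are algebraic, is open.

We prove the linear bound in full generality. Connectedness turns out to be unnecessary.

\begin{theorem}\label{th:main}
Let $G$ be a definably primitive permutation group of finite Morley rank on a set $X$ of Morley rank $n\geqslant 1$. Then the bases for $G$ of length $5n+7$ form a generic subset of $X^{5n+7}$. In particular,
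\[ b(G)\leqslant 5n+7. \]
\end{theorem}

So the first assertion of Conjecture~\ref{conj:BD} holds with $c=13$. The order of growth is correct, as $\PGL_{n+1}(K)$ acting on $\mathbb{P}^n(K)$ has base size $n+2$; we do not claim that the coefficient $5$ is optimal. The second assertion of the conjecture fails already for an action of $\PGL_2(K)$ (Proposition~\ref{prop:example}), and the genericity statement in Theorem~\ref{th:main} takes its place.

An infinite simple group of finite Morley rank which is not algebraic has no infinite elementary abelian $2$-subgroup \cite{ABC}. For groups without such subgroups we also obtain a bound in terms of the Pr\"ufer $2$-rank $\pr_2(G)$, in which $n$ has coefficient $1$.

\begin{theorem}\label{th:odd}
Let $G$, $X$ and $n$ be as in Theorem~\ref{th:main}. If $G$ has no infinite elementary abelian $2$-subgroup, then $b(G)\leqslant n+4\pr_2(G)+7$.
\end{theorem}

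Both theorems follow from the next two propositions.

\begin{propo}\label{prop:base}
Let $G$, $X$ and $n$ be as in Theorem~\ref{th:main}, and let $t=\gtd(G,X)$. Then every generic tuple in $X^{t+n}$ is a base for $G$.
\end{propo}

\begin{propo}\label{prop:gtd}
Let $G$ be a connected transitive permutation group of finite Morley rank on a set $X$ of Morley rank $n\geqslant 1$. Then the following hold.
\begin{enumerate}[(1)]
\item If $G$ has no infinite elementary abelian $2$-subgroup, then \[\gtd(G,X)\leqslant 4\min\{n,\pr_2(G)\}+7.\]
\item In all cases, $\gtd(G,X)\leqslant 4n+7$.
\end{enumerate}
\end{propo}

Our proofs owe a great deal to \cite{BC}. Proposition~\ref{prop:base} is obtained from the descent of orbit ranks found there. The plan of letting symmetric groups act on maximal $2$-tori of point stabilisers, and of comparing these tori with $\rk(X)$, also comes from that paper. To reach a linear estimate, we cut the chain of point stabilisers at one carefully chosen place. On one side of the cut, every four points enlarge the torus. At the cut, a single step enlarges it in proportion to the number of all the remaining points. The two contributions lie in different sections of one torus, so they can be added.

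Section~\ref{sec:prelim} lists the known results on which we rely. In Section~\ref{sec:tori} we introduce the measure of size used for tori and bound the finite $2$-groups acting on them. Proposition~\ref{prop:base} is proved in Section~\ref{sec:stabilisers}, and Proposition~\ref{prop:gtd} and the two theorems in Section~\ref{sec:proofs}. The second assertion of Conjecture~\ref{conj:BD} is treated in Section~\ref{sec:concluding}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutation groups}\label{subsec:perm}
Definable means definable with parameters, and definable quotients count as definable sets. Groups may carry additional structure. A \emph{permutation group of finite Morley rank} is a group of finite Morley rank with a faithful definable action. All our permutation groups are transitive, so the set acted on is a coset space of the group, and Morley rank is definable and additive. We write $G_{\bar a}$ for the pointwise stabiliser of a tuple $\bar a$. A transitive group is definably primitive exactly when its point stabilisers are maximal among proper definable subgroups.

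The hypotheses and conclusions of our theorems are unaffected by passing to an elementary extension. We therefore work in a sufficiently saturated structure, in which the parameters defining the action have been named.

If $G^\circ$ is transitive on $X$, then every power $X^k$ has Morley degree $1$. It thus has a unique generic type, whose realisations are the tuples of $k$ independent generic points. We record two consequences.

\begin{enumerate}[(a)]
\item A definable subgroup $H\leqslant G$ has at most one orbit of full rank on $X^k$. Such an orbit is invariant under permutations of the coordinates. Hence, if $X$ is infinite and $(x_1,\ldots,x_k)$ lies in this orbit, the setwise stabiliser of $\{x_1,\ldots,x_k\}$ in $H$ induces $\Sym(k)$ on this set.
\item The orbits of a tuple under $H$ and under $H^\circ$ have equal rank. In particular, $\gtd(G,X)=\gtd(G^\circ,X)$.
\end{enumerate}

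In a definably primitive group, each non-trivial definable normal subgroup is transitive. When $X$ is infinite, this applies to $G^\circ$.

\subsection{Groups of finite Morley rank}\label{subsec:fMR}
The smallest definable subgroup containing a subset $Y$ is denoted by $\overline{Y}$. If $Y$ is an abelian subgroup, or a divisible abelian subgroup, then so is $\overline{Y}$. Also $C_G(Y)=C_G(\overline{Y})$.

\begin{fact}[\cite{BN}]\label{fact:basic}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}[(1)]
\item If $N\unlhd G$ is definable and $p$ is a prime, then each $p$-element of $G/N$ is the image of a $p$-element of $G$.
\item If $G$ is connected and $Z(G)$ is finite, then $G/Z(G)$ is centreless.
\item If $G$ is connected, then a minimal non-trivial definable normal subgroup of $G$ is abelian or simple.
\end{enumerate}
\end{fact}

We refer to (1) as \emph{torsion lifting}. Part (3) follows from the description of the socle in \cite[Chapter 7]{BN}: a non-abelian minimal definable normal subgroup is a direct product of finitely many definable simple groups, and a connected group normalises each factor.

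\subsubsection{Tori and unipotent subgroups}
A \emph{$2$-torus} is a divisible abelian $2$-group. In a group of finite Morley rank it is a direct product of finitely many Pr\"ufer $2$-groups, and their number is its \emph{Pr\"ufer rank}. The largest Pr\"ufer rank of a $2$-torus of $G$ is denoted by $\pr_2(G)$. A \emph{$2$-unipotent} group is a definable connected nilpotent $2$-group of bounded exponent.

We call $G$ a \emph{$U_2^\perp$-group} if it has no non-trivial $2$-unipotent subgroup. By the structure of Sylow $2$-subgroups \cite[I.6]{ABC}, this is equivalent to having no infinite elementary abelian $2$-subgroup. Definable sections of $U_2^\perp$-groups are again $U_2^\perp$-groups, because Sylow $2$-subgroups map onto Sylow $2$-subgroups of definable quotients \cite{PW}.

\begin{fact}\label{fact:tori}
Let $G$ be a group of finite Morley rank.
\begin{enumerate}[(1)]
\item \emph{(\cite[I.6]{ABC}).} The maximal $2$-tori of $G$ are conjugate.
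\item \emph{(\cite[Theorem 6.16]{BN}).} If $T\leqslant G$ is a $2$-torus, then $N_G(T)/C_G(T)$ is finite.
\end{enumerate}
\end{fact}

Part (1) yields the \emph{Frattini argument}: if $H\unlhd G$ is definable and $T$ is a maximal $2$-torus of $H$, then $G=HN_G(T)$.

\begin{fact}[Burdges and Cherlin \cite{BuCh}]\label{fact:toral}
Let $L$ be a connected $U_2^\perp$-group of finite Morley rank and $T$ be a maximal $2$-torus of $L$. Then every $2$-element of $C_L(T)$ belongs to $T$.
\end{fact}

One may also see this by noting that $C_L(T)$ is connected \cite{AB}, so that $C_L(T)/\overline{T}$ is a connected group with finite Sylow $2$-subgroups, and hence has no involutions \cite{BBC}.

\subsection{Classification results}\label{subsec:classification}
The results below are needed only for groups which contain a non-trivial $2$-unipotent subgroup.

\begin{theorem}[Alt\i nel, Borovik and Cherlin \cite{ABC}]\label{th:ABC}
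A simple group of finite Morley rank with an infinite elementary abelian $2$-subgroup is isomorphic to an algebraic group over an algebraically closed field of characteristic $2$.
\end{theorem}

\begin{fact}\label{fact:algebraic}
Let $G$ be a connected group of finite Morley rank, and let $N\unlhd G$ be an infinite definable simple subgroup which is isomorphic to an algebraic group over an algebraically closed field of positive characteristic.
\begin{enumerate}[(1)]
\item \emph{(\cite[Chapter 4]{Poizat}).} The field and the isomorphism may be taken to be definable.
\item \emph{(\cite[Theorem 8.4]{BN}).} $G=N\times C_G(N)$.
\item \emph{(\cite{Wagner}; see \cite[I.4]{ABC}).} Each definable subgroup of a maximal algebraic torus of $N$ is the definable closure of its torsion subgroup.
\end{enumerate}
\end{fact}

\begin{theorem}[Berkman and Borovik \cite{BB}]\label{th:BB}
Suppose that a connected group of finite Morley rank acts definably, faithfully and generically $m$-transitively, by automorphisms, on a connected solvable group of Morley rank $n\geqslant 1$. Then $m\leqslant n$.
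\end{theorem}

\section{Results on $2$-tori}\label{sec:tori}

A divisible abelian group of Morley rank $1$ can have arbitrarily large Pr\"ufer $2$-rank. So we need a different measure of the size of a torus, one which can be compared with Morley rank.

\subsection{The $2$-length}\label{subsec:length}
Let $A$ be a divisible abelian group of finite Morley rank. For each $m\geqslant1$, it has only finitely many elements of order $m$. Hence its definable connected subgroups are divisible. The $2$-elements of $A$ form a $2$-torus, which we denote by $A_{(2)}$. If $B\leqslant A$ is definable and connected, then $(A/B)_{(2)}\cong A_{(2)}/B_{(2)}$, and so $\pr_2(A)=\pr_2(B)+\pr_2(A/B)$.

\begin{definition}\label{def:length}
The \emph{$2$-length} $\lambda(A)$ is the largest $m$ for which there is a chain $A_0<A_1<\cdots<A_m$ of definable connected subgroups of $A$ with strictly increasing Pr\"ufer $2$-ranks.
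\end{definition}

We have $\lambda(A)\leqslant\pr_2(A)$, and $\lambda(A)=0$ only if $A_{(2)}=1$. Concatenating chains, we get
\begin{equation}\label{eq:super}
\lambda(B)+\lambda(A/B)\leqslant\lambda(A)
\end{equation}
for every definable connected subgroup $B$ of $A$.

A $2$-torus $R\leqslant A$ is called \emph{closed} if $R=B_{(2)}$ for some definable connected $B\leqslant A$. One may then take $B=\overline{R}$. If $f$ is a definable endomorphism of $A$, then $f(A_{(2)})=f(A)_{(2)}$ by torsion lifting, so this $2$-torus is closed.

\begin{lemma}\label{lemma:stable}
Let $R\leqslant T$ be $2$-tori and $w$ be an automorphism of $T$ of finite order. If $w$ is trivial on $R$ and on $T/R$, then $w=1$.
\end{lemma}

\begin{proof}
The map $a\mapsto[a,w]$ is a homomorphism from $T$ to $R$, and $[a,w]^k=[a,w^k]$ for all $k$. Its image is therefore divisible and of bounded exponent, hence trivial.
\end{proof}

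\subsection{Finite groups acting on $2$-tori}\label{subsec:finite}
A finite group of automorphisms of $A_{(2)}$ is called \emph{admissible for $A$} if each of its elements extends to a definable automorphism of $A$. Suppose that such a group leaves a closed $2$-torus $R$ invariant. Then all the extensions leave $\overline{R}$ invariant, so the groups induced on $R$ and on $A_{(2)}/R$ are admissible for $\overline{R}$ and $A/\overline{R}$, respectively.

For a finite $2$-group $P$, let $d(P)$ be its minimal number of generators and $\Phi(P)$ its Frattini subgroup. For $K\unlhd P$, let $d_P(K)$ be the least number of elements whose normal closure in $P$ is $K$. Note that $d_P(P)=d(P)$.

The next result is an analogue of Isaacs' bound for the number of generators of a linear $p$-group \cite{Isaacs}, with the $2$-length in place of the degree. The proof uses the classical division into reducible, primitive and imprimitive cases.

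\begin{propo}\label{prop:generators}
Let $A$ be a divisible abelian group of finite Morley rank with $\lambda(A)=m\geqslant1$, and let $P$ be a $2$-group which is admissible for $A$. Then the following hold.
\begin{enumerate}[(a)]
\item $d(P)\leqslant 2m$.
\item If $K\unlhd P$ and $K\leqslant\Phi(P)$, then $d_P(K)\leqslant 2m-1$.
\item If $K\unlhd P$, then $d(P/K)+d_P(K)\leqslant 4m-1$.
\end{enumerate}
\end{propo}

\begin{proof}
For a given $m$, parts (a) and (b) imply (c). Indeed, (a) applied to $P$ and to $K$ bounds both summands by $2m$. If $d(P/K)=2m$, then $d(P/K)=d(P)$, so $K\leqslant\Phi(P)$ and (b) applies. We now prove (a) and (b) by induction on $m$, writing $A$ additively.

Assume first that $P$ leaves invariant a closed $2$-torus $R$ with $0<R<A_{(2)}$. Put $m_1=\lambda(\overline{R})$ and $m_2=\lambda(A/\overline{R})$. These numbers are positive, and $m_1+m_2\leqslant m$ by \eqref{eq:super}. Let $Q=C_P(R)$. Then $P/Q$ is admissible for $\overline{R}$ and, by Lemma~\ref{lemma:stable}, $Q$ is admissible for $A/\overline{R}$. Induction gives $d(P)\leqslant d(P/Q)+d(Q)\leqslant 2m$. For $K$ as in (b), we have $KQ/Q\leqslant\Phi(P/Q)$, whence
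\[ d_P(K)\leqslant d_{P/Q}(KQ/Q)+d(K\cap Q)\leqslant (2m_1-1)+2m_2\leqslant 2m-1. \]

So we may assume that there is no such $R$. If $z$ is a central involution of $P$, then $(1-z)A_{(2)}$ is a non-zero closed $P$-invariant $2$-torus, and so equals $A_{(2)}$. Thus $z=-1$.

If $P$ has no normal Klein $4$-subgroup, then it is cyclic, dihedral, semidihedral or generalised quaternion \cite[Chapter 5]{Gorenstein}. In this case $d(P)\leqslant2$ and $\Phi(P)$ is cyclic, so (a) and (b) hold.

Otherwise, let $E\unlhd P$ be a Klein $4$-group. It meets $Z(P)$ non-trivially, so $E=\{1,-1,e,-e\}$ with $e\notin Z(P)$. The subgroup $P_0=C_P(e)$ has index $2$ in $P$. Fix $g\in P\setminus P_0$, and put
\[ R^+=(1+e)A_{(2)},\qquad R^-=(1-e)A_{(2)}. \]
These $2$-tori are closed, $P_0$-invariant and interchanged by $g$. Their sum is $A_{(2)}$ and their intersection is finite. Put $m'=\lambda(\overline{R^+})\geqslant1$. A definable extension of $g$ carries a chain witnessing this value to a chain in $\overline{R^-}$. As $R^+\cap R^-$ is finite, the Pr\"ufer $2$-ranks along the latter chain do not change modulo $\overline{R^+}$. Hence $\lambda(A/\overline{R^+})\geqslant m'$, and \eqref{eq:super} gives $2m'\leqslant m$.

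Let $K$ be any normal subgroup of $P$ contained in $P_0$, and set $K^+=C_K(R^-)$ and $K^-=C_K(R^+)$. These are normal subgroups of $K$ which intersect trivially and are interchanged by $g$. The group $K/K^-$ is admissible for $\overline{R^+}$, and $K^+$ embeds in it as a normal subgroup. By (c) for $m'$, we have
\[ d(K/K^+K^-)+d_K(K^+)\leqslant 4m'-1\leqslant 2m-1. \]
The normal closure of $K^+$ in $P$ is $K^+K^-$, so $d_P(K)\leqslant 2m-1$. Since $\Phi(P)\leqslant P_0$, this proves (b). Taking $K=P_0$, we get $d(P)=d_P(P)\leqslant 1+d_P(P_0)\leqslant 2m$, which is (a).
\end{proof}

\begin{corollary}\label{cor:alt}
Let $A$ be a divisible abelian group of finite Morley rank and let $\ell\geqslant5$. If a group which is admissible for $A$ has $\Alt(\ell)$ as a section, then $\lambda(A)\geqslant\lfloor \ell/4\rfloor$.
\end{corollary}

\begin{proof}
The group $\Alt(\ell)$ contains a direct product of $\lfloor \ell/4\rfloor$ Klein $4$-groups. By Sylow's theorem, this product is a quotient of a $2$-group $P$ which is admissible for $A$. Hence $2\lfloor \ell/4\rfloor\leqslant d(P)\leqslant 2\lambda(A)$.
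\end{proof}

\section{Stabilisers of generic points}\label{sec:stabilisers}

In this section $G$ is a permutation group of finite Morley rank on a set $X$ of rank $n\geqslant1$, and $G^\circ$ is transitive. The three lemmas below are versions of results of Borovik and Cherlin \cite{BC}. We prove them in the form in which they are used.

\subsection{One generic point}

\begin{lemma}\label{lemma:generic-fix}
An element of $G$ which fixes a generic subset of $X$ pointwise is trivial.
\end{lemma}

\begin{proof}
As $X$ has degree $1$, the elements in question form a definable normal subgroup $N$, and each of them moves a set of rank less than $n$. So the set $Z=\{(g,x)\in N\times X: gx\neq x\}$ has rank less than $\rk(N)+n$. Suppose that $N\neq1$. Since $N$ is normal and $G$ is transitive, $N_x<N$ for all $x\in X$. The complement of a proper definable subgroup of $N$ has rank $\rk(N)$. Thus $\rk(Z)=\rk(N)+n$, a contradiction.
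\end{proof}

\begin{lemma}\label{lemma:length}
Let $A\leqslant G$ be a definable divisible abelian subgroup. Then $A_x$ is torsion-free for some $x\in X$, and $\lambda(A)\leqslant n$.
\end{lemma}

\begin{proof}
The torsion subgroup of $A$ is countable. Let $x$ be generic over it. By Lemma~\ref{lemma:generic-fix}, $A_x$ is torsion-free.

Let $B\leqslant C$ be definable connected subgroups of $A$ with $\rk(Bx)=\rk(Cx)$. Then the subgroup $BC_x$ has the same rank as $C$, and so equals $C$. By torsion lifting $C/B$ is torsion-free, whence $\pr_2(B)=\pr_2(C)$. So the rank of the orbit of $x$ increases strictly along any chain as in Definition~\ref{def:length}. It follows that $\lambda(A)\leqslant n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:base}}
For $k\geqslant0$, let $r_k$ be the rank of the orbit $G_{\bar a}x$, where $(\bar a,x)$ is generic in $X^k\times X$. This does not depend on the choice of $(\bar a,x)$, and
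\[ n=r_0\geqslant r_1\geqslant r_2\geqslant\cdots. \]
The orbit of a generic $k$-tuple has rank $r_0+\cdots+r_{k-1}$. Therefore $\gtd(G,X)$ is the least $k$ with $r_k<n$.

\begin{lemma}\label{lemma:descent}
If $G$ is definably primitive and $0<r_k<n$, then $r_{k+1}<r_k$.
\end{lemma}

\begin{proof}
Suppose that $r_{k+1}=r_k=r$. Fix a generic point $x$. For a tuple $\bar a$, put $B(\bar a)=G_{\bar a}^\circ x$. If $\bar a$ has length $k$ or $k+1$ and is generic over $x$, then $B(\bar a)$ has rank $r$ and degree $1$. For definable sets $B,B'$ of rank $r$ and degree $1$, write $B\sim B'$ if $\rk(B\cap B')=r$. This is an equivalence relation.

We claim that $B(\bar a)\sim B(\bar a')$ for all $\bar a,\bar a'\in X^k$ which are generic over $x$. By comparing both with a third tuple, we may assume that $(\bar a,\bar a')$ is generic over $x$. Pass from $\bar a$ to $\bar a'$ by changing one coordinate at a time. Two consecutive tuples $\bar c,\bar c'$ are contained in a $(k+1)$-tuple $\bar d$ which is generic over $x$, and $B(\bar d)\subseteq B(\bar c)\cap B(\bar c')$. So $B(\bar c)\sim B(\bar c')$, and the claim follows.

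Fix $\bar a\in X^k$ generic over $x$, and let $B=B(\bar a)$. By definability of rank,
\[ M=\{g\in G: gB\sim B\} \]
is a definable subgroup. Given $g\in G_x$, choose $\bar a'\in X^k$ generic over $x$ and $g$. Then $g\bar a'$ is generic over $x$, and
\[ gB\sim gB(\bar a')=B(g\bar a')\sim B. \]
Thus $G_x\leqslant M$. Also $G_{\bar a}^\circ\leqslant M$, and this subgroup moves $x$ because $r>0$. By definable primitivity, $M=G$.

Finally, let $(g,y)$ be generic in $G\times B$ over $\bar a$ and $x$. Since $g^{-1}B\sim B$, we have $gy\in B$. On the other hand, $g$ is generic over $\bar a,x,y$, so $gy$ is generic in $X$ over these parameters. Hence $r=n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
We have $r_t\leqslant n-1$, so $r_{t+n-1}=0$ by Lemma~\ref{lemma:descent}. Let $(\bar a,x)$ be generic in $X^{t+n-1}\times X$. The connected group $G_{\bar a}^\circ$ fixes $x$, since the orbit of $x$ is finite. Its set of fixed points is definable over $\bar a$ and is therefore generic. By Lemma~\ref{lemma:generic-fix}, $G_{\bar a}^\circ=1$.

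So $G_{\bar a}$ is finite. Its elements are algebraic over $\bar a$, and thus $x$ is generic over each of them. By Lemma~\ref{lemma:generic-fix} again, only the identity among them fixes $x$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proofs}

We begin by reducing both theorems to Proposition~\ref{prop:gtd}.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:odd}, assuming Proposition~\ref{prop:gtd}]
The group $G^\circ$ is transitive on $X$, and $t=\gtd(G,X)$ equals $\gtd(G^\circ,X)$. By Proposition~\ref{prop:gtd}(2), $t+n\leqslant 5n+7$. The set of bases in $X^{5n+7}$ is definable without parameters, and by Proposition~\ref{prop:base} it contains the generic tuples. This proves Theorem~\ref{th:main}. Under the hypothesis of Theorem~\ref{th:odd}, Proposition~\ref{prop:gtd}(1) gives $b(G)\leqslant t+n\leqslant n+4\pr_2(G)+7$.
\end{proof}

The remainder of the section proves Proposition~\ref{prop:gtd}.

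\subsection{Notation and strategy}\label{subsec:notation}
Until the end of Section~\ref{subsec:count}, $G$ is a connected $U_2^\perp$-group of finite Morley rank, acting faithfully and transitively on a set $X$ of rank $n\geqslant 1$.

\begin{notation*}
\begin{enumerate}[(i)]
\item We put $t=\gtd(G,X)$ and fix a generic tuple $(x_1,\ldots,x_t)\in X^t$.
\item For $0\leqslant k\leqslant t$, the pointwise and setwise stabilisers of $\{x_1,\ldots,x_k\}$ are $H_k$ and $S_k$, respectively. By Section~\ref{subsec:perm}(a), the natural map $\pi_k:S_k\to\Sym(k)$ is surjective. Its kernel is $H_k$.
\item We choose $2$-tori $T_t\leqslant T_{t-1}\leqslant\cdots\leqslant T_0$ with $T_k$ maximal in $H_k$, and we put $T_{t+1}=1$.
\item We write $D_k=\overline{T_k}$. This is a divisible abelian group, and $(D_k)_{(2)}=T_k$ by maximality.
\item An index $k\in\{0,\ldots,t\}$ is called \emph{central} if $\pi_k(C_{S_k}(T_k))$ contains $\Alt(k)$.
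\end{enumerate}
\end{notation*}

By Lemma~\ref{lemma:length}, $\lambda(D_0)\leqslant\min\{n,\pr_2(G)\}$. So part (1) of Proposition~\ref{prop:gtd} will follow from the inequality $t\leqslant 4\lambda(D_0)+7$. The steps are:
\begin{enumerate}[(1)]
\item a central index $k\geqslant4$ forces $T_k<T_{k-4}$ (Section~\ref{subsec:central});
\item the largest non-central index $\ell$ satisfies $\lambda(D_\ell/D_{\ell+1})\geqslant\lfloor\ell/4\rfloor$ (Section~\ref{subsec:noncentral});
\item these estimates add up (Section~\ref{subsec:count}).
\end{enumerate}
Part (2) is deduced in Section~\ref{subsec:unipotent}.

\subsection{Central indices}\label{subsec:central}

\begin{lemma}\label{lemma:central}
If $k\geqslant4$ is central, then $T_k<T_{k-4}$.
\end{lemma}

\begin{proof}
Suppose that $T_k=T_{k-4}=T$. Put $L=H_{k-4}^\circ$ and $\Delta=\{x_{k-3},x_{k-2},x_{k-1},x_k\}$. Being divisible, $T$ lies in $L$. It is a maximal $2$-torus of both $L$ and $L\cap H_k$.

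The orbit of $(x_{k-3},\ldots,x_k)$ under $H_{k-4}$, and hence under $L$, has rank $4n$. So the setwise stabiliser $Y$ of $\Delta$ in $L$ induces $\Sym(\Delta)$, with kernel $L\cap H_k$. By the Frattini argument, some $g\in N_Y(T)$ induces a double transposition on $\Delta$.

As $k$ is central, some $c\in C_{S_k}(T)$ fixes $x_1,\ldots,x_{k-4}$ and induces a $3$-cycle on $\Delta$. This element lies in $H_{k-4}$, so it normalises $L$. Therefore $[g,c]\in L$. Moreover, $[g,c]$ centralises $T$, because $g$ normalises $T$ and $c$ centralises it. Thus $[g,c]\in C_Y(T)$.

In $\Alt(4)$, the commutator of a double transposition and a $3$-cycle is a double transposition. Applying torsion lifting to the definable group $C_Y(T)$, we find a $2$-element $u\in C_Y(T)$ which acts non-trivially on $\Delta$. But Fact~\ref{fact:toral} gives $u\in T\leqslant H_k$, a contradiction.
\end{proof}

\subsection{The largest non-central index}\label{subsec:noncentral}

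\begin{lemma}\label{lemma:noncentral}
Suppose that some index is not central, and let $\ell$ be the largest such. Then $\lambda(D_\ell/D_{\ell+1})\geqslant\lfloor\ell/4\rfloor$.
\end{lemma}

\begin{proof}
Let $E=C_{S_\ell}(T_{\ell+1})$. We first check that $\pi_\ell(E)\geqslant\Alt(\ell)$. If $\ell=t$, then $E=S_\ell$. If $\ell<t$, then $\ell+1$ is central, and the elements of $C_{S_{\ell+1}}(T_{\ell+1})$ which fix $x_{\ell+1}$ lie in $E$ and induce at least $\Alt(\ell)$.

The $2$-torus $T_\ell$ centralises $T_{\ell+1}$, so it is a maximal $2$-torus of the definable normal subgroup $E\cap H_\ell$ of $E$. Put $F=N_E(T_\ell)$. By the Frattini argument, $\pi_\ell(F)=\pi_\ell(E)\geqslant\Alt(\ell)$.

The group $W=F/C_F(T_\ell)$ is finite by Fact~\ref{fact:tori}(2). It is faithful on $T_\ell$ and trivial on $T_{\ell+1}$. By Lemma~\ref{lemma:stable}, it is faithful on $T_\ell/T_{\ell+1}$. As its elements act by conjugation, $W$ is admissible for $D_\ell/D_{\ell+1}$.

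Since $\ell$ is not central, the normal subgroup $\pi_\ell(C_F(T_\ell))$ of $\pi_\ell(F)$ does not contain $\Alt(\ell)$. In particular $W\neq1$, so $\lambda(D_\ell/D_{\ell+1})\geqslant1$. This suffices if $\ell\leqslant4$. If $\ell\geqslant5$, then $\pi_\ell(C_F(T_\ell))$ must be trivial. So $W$ maps onto $\pi_\ell(F)$, and Corollary~\ref{cor:alt} applies.
\end{proof}

\subsection{Adding the estimates}\label{subsec:count}

\begin{proof}[Proof of Proposition~\ref{prop:gtd}(1)]
A proper inclusion of $2$-tori increases the Pr\"ufer rank. So, if all indices are central, Lemma~\ref{lemma:central} shows that the Pr\"ufer $2$-ranks increase strictly along $D_t<D_{t-4}<D_{t-8}<\cdots$. In this case $\lambda(D_0)\geqslant\lfloor t/4\rfloor$.

Otherwise, let $\ell$ be the largest non-central index and put $j=\lfloor(t-\ell-1)/4\rfloor$. We have $\lambda(D_{\ell+1})\geqslant j$. This is trivial if $j\leqslant0$, and for $j>0$ it follows by applying Lemma~\ref{lemma:central} along the chain
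\[ D_t<D_{t-4}<\cdots<D_{t-4j}\leqslant D_{\ell+1}. \]
Now \eqref{eq:super} and Lemma~\ref{lemma:noncentral} give
\[ \lambda(D_0)\geqslant\lambda(D_{\ell+1})+\lambda(D_\ell/D_{\ell+1})\geqslant\frac{t-\ell-4}{4}+\frac{\ell-3}{4}=\frac{t-7}{4}. \]
In both cases $t\leqslant4\lambda(D_0)+7\leqslant 4\min\{n,\pr_2(G)\}+7$.
\end{proof}

\subsection{Groups with $2$-unipotent subgroups}\label{subsec:unipotent}
We now drop the notation of Section~\ref{subsec:notation}. The next statement is a form of Alt\i nel's lemma on actions of $2$-unipotent groups (see \cite{ABC}). We give the argument, since the group $N$ in our application may contain involutions.

\begin{lemma}\label{lemma:unipotent}
Let $G=NU$ be a group of finite Morley rank, where $N\unlhd G$ is a definable connected $U_2^\perp$-group and $U$ is a definable connected elementary abelian $2$-group. Then $U\leqslant Z(G)$.
\end{lemma}

\begin{proof}
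The group $G$ is connected, $N\cap U$ is finite and $G'\leqslant N$. We use the following observation.
\begin{itemize}
\item[$(\ast)$] If $g\in G$ and $u\mapsto[g,u]$ is a homomorphism on $U$, then $g$ centralises $U$.
\end{itemize}
Indeed, the image is a definable connected subgroup of $N$ of exponent at most $2$, and so is trivial. In particular, $N_G(U)=C_G(U)$.

We argue by induction on $\rk(G)$. By $(\ast)$, it is enough to prove the lemma for $G/Z(G)$. Induction does this if $Z(G)$ is infinite. So, by Fact~\ref{fact:basic}(2), we may assume that $Z(G)=1$. Suppose that $U\neq1$.

Let $1\neq k\in C_G(U)$. Then $C_G^\circ(k)=C_N^\circ(k)U$ is a proper subgroup of $G$. By induction $U$ is central in it, and the quotient by $U$ is a $U_2^\perp$-group. Therefore
\begin{itemize}
\item[$(\ast\ast)$] $U$ contains every $2$-unipotent subgroup of $C_G(k)$.
\end{itemize}
In particular, $C_G(k)\leqslant N_G(U)=C_G(U)$.

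Choose involutions $i,j\in U$ with $ij\notin N$, and let $g\in G$. The element $ij^g$ has order $2$ modulo $N$. By torsion lifting, the abelian group $\overline{\langle ij^g\rangle}$ contains an involution $k$. Both $i$ and $j^g$ invert this group, so both commute with $k$. By the previous paragraph, applied to $i$ and to $j$, the element $k$ centralises $U$ and $U^g$. Now $(\ast\ast)$ gives $U^g\leqslant U$. Hence $U$ is normal in $G$, and so central. This contradicts $Z(G)=1$.
\end{proof}

The case division in the following proof is the usual one for primitive groups; compare \cite{MP}.

\begin{proof}[Proof of Proposition~\ref{prop:gtd}(2)]
Let $G$ be generically $t$-transitive on $X$, with $t\geqslant2$. We must show that $t\leqslant 4n+7$.

We first reduce to a definably primitive action. Among the proper definable subgroups containing a point stabiliser, choose $M$ of maximal rank. Then $1\leqslant\rk(G/M)\leqslant n$, and $G$ is generically $t$-transitive on the quotient $G/M$ of $X$. If $M^\circ$ were normal in $G$, it would act trivially on $G/M$, and $\rk(G/M^\circ)=\rk(G/M)$ would give $t\leqslant1$. So $N_G(M^\circ)$ is proper. Every proper definable subgroup containing $M$ has connected component $M^\circ$, and hence lies in $N_G(M^\circ)$. Replacing $X$ by $G/N_G(M^\circ)$ and factoring out the kernel, we may assume that $G$ is definably primitive.

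By part (1), we may also assume that $G$ contains an infinite definable connected elementary abelian $2$-subgroup $U$. Let $N$ be a minimal non-trivial definable normal subgroup of $G$. It is transitive, hence infinite, and so connected by minimality.

Suppose that $N$ is abelian. Then it is regular, and $G=N\rtimes G_x$ for $x\in X$. The connected group $G_x\cong G/N$ acts on $N$ by automorphisms, faithfully and generically $(t-1)$-transitively. Theorem~\ref{th:BB} gives $t\leqslant n+1$.

By Fact~\ref{fact:basic}(3), we may now assume that $N$ is simple. Put $C=C_G(N)$. If $C\neq1$, then $N$ and $C$ are commuting transitive groups, so they are both regular and are definably isomorphic. If $N$ were a $U_2^\perp$-group, then Lemma~\ref{lemma:unipotent}, applied to $NU$, would give $U\leqslant C\cong N$, which is absurd. So, by Theorem~\ref{th:ABC} and Fact~\ref{fact:algebraic}, $N$ is an algebraic group over a definable algebraically closed field $K$ of characteristic $2$, and $G=N\times C$. If $C\neq1$, then $\rk(G)=2n$ and $t\leqslant2$.

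There remains the case $G=N$. Let $A$ be a maximal algebraic torus of $G$, of dimension $s$, and let $h$ be the Coxeter number of $G$. By Lemma~\ref{lemma:length}, some point stabiliser in $A$ is torsion-free, and by Fact~\ref{fact:algebraic}(3) it is trivial. Thus $s\cdot\rk(K)=\rk(A)\leqslant n$. Since $\dim G=s(h+1)$, we obtain
\[ tn\leqslant\rk(G)=s(h+1)\rk(K)\leqslant(h+1)n. \]
For the classical types $h\leqslant 2s$, and for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ the values of $h$ are $6$, $12$, $12$, $18$, $30$. In every case $h\leqslant4s\leqslant4n$. Hence $t\leqslant4n+1$.
\end{proof}

The proofs of Theorems~\ref{th:main} and~\ref{th:odd} are now complete.

\section{Concluding remarks}\label{sec:concluding}

\subsection{Bases of minimal size}
It is known from the work of Burness, Guralnick and Saxl \cite{BGS} that the base size of an algebraic group can be smaller than the length at which bases become generic. This refutes the second assertion of Conjecture~\ref{conj:BD}. Here is a small instance, which can be checked by hand.

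\begin{propo}\label{prop:example}
Let $K$ be a pure algebraically closed field, and let $G=\PGL_2(K)$ act on the set $X$ of $2$-element subsets of $\mathbb{P}^1(K)$. Then $G$ is connected and definably primitive, $b(G)=2$, and the set of bases in $X^2$ is not generic.
\end{propo}

\begin{proof}
Definable subgroups of $G$ are Zariski closed. A point stabiliser is the normaliser of a maximal torus, which is a maximal closed subgroup. So $G$ is definably primitive and $b(G)\geqslant2$. An element preserving both $\{0,\infty\}$ and $\{1,\infty\}$ fixes $0$, $1$ and $\infty$, so $b(G)=2$. On the other hand, a generic element of $X^2$ is a pair of disjoint sets $\{a,b\}$ and $\{c,d\}$. Both are preserved by the involution of $G$ which interchanges $a$ with $b$ and $c$ with $d$.
\end{proof}

\subsection{The optimal bound}
Our argument estimates separately the number of indices $k$ with $r_k=n$ and the number with $0<r_k<n$. In the familiar examples these numbers are not both large. For $\PGL_{n+1}(K)$ on $\mathbb{P}^n(K)$, the sequence $(r_k)$ stays at $n$ for $n+2$ terms and then drops to $0$. For a symplectic group on its projective space, the descent is slow but begins almost immediately. A better understanding of this trade-off might answer the following question.

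\begin{question}
Does every definably primitive permutation group of finite Morley rank on a set of rank $n\geqslant1$ have a base of size at most $n+2$?
\end{question}

\end{document}
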